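\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\let\e=\varepsilon
\let\p=\partial
\let\O=\Omega
\let\o=\omega
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\xb}{x_{\mathbf{b}}}
\newcommand{\tb}{t_{\mathbf{b}}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}
\title[Sharp gradient estimates with a non-isothermal boundary]{Sharp gradient estimates for the Boltzmann equation with a non-isothermal convex boundary}
\author{Claude}
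\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the hard sphere Boltzmann equation with diffuse reflection in a bounded convex $C^{1,1}$ domain with Lipschitz wall temperature. We assume neither smallness nor positive curvature. For every steady solution with a Gaussian upper bound, the spatial gradient is controlled pointwise by the gradient of the backward exit time. Unsteady solutions propagate this bound uniformly in time, and their gradients converge exponentially whenever the solutions do. The bound is attained near every boundary point where the wall temperature is not maximal. This determines the exponents $p$ for which a given domain guarantees $W^{1,p}_x$ regularity. In particular, no such steady solution with non-constant wall temperature belongs to $W^{1,3}_x$.
\end{abstract}
\maketitle

\section{Introduction}
A basic problem of kinetic theory is to decide how regular a gas can be near a wall. We consider the Boltzmann equation
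\begin{equation}\label{F}
\p_tF+v\cdot\nabla_xF=Q(F,F):=Q^+(F,F)-\nu_FF,\qquad x\in\O,\ v\in\R^3,
\end{equation}
for hard spheres:
\[
Q^+(F_1,F_2)(v)=\int_{\R^3}\int_{\Sp}|(v-u)\cdot\o|F_1(u')F_2(v')\dd\o\dd u,\qquad \nu_F(v)=2\pi\int_{\R^3}|v-u|F(u)\dd u,
\]
where $u'=u+[(v-u)\cdot\o]\o$ and $v'=v-[(v-u)\cdot\o]\o$. The wall has outward normal $n(x)$ and temperature $T_W(x)$, and it reflects diffusely:
\begin{equation}\label{bc}
F(t,x,v)=M_W(x,v)\,\J F(t,x)\qquad\text{for }x\in\p\O,\ n(x)\cdot v<0.
\end{equation}
Here the wall Maxwellian and the outgoing flux are
\[
M_W(x,v)=\frac{e^{-|v|^2/(2T_W(x))}}{2\pi T_W(x)^2},\qquad \J F(t,x)=\int_{n(x)\cdot u>0}F(t,x,u)\,n(x)\cdot u\dd u .
\]

Regularity that is uniform in time is a hypothesis of the Desvillettes--Villani theory of convergence to equilibrium \cite{DV}. For small oscillation of $T_W$, Esposito, Guo, Kim and Marra \cite{EGKM} constructed steady solutions $F_s$ and proved their stability in $L^\infty$. In non-convex domains solutions can be discontinuous \cite{K}. In uniformly convex domains, Guo, Kim, Tonon and Trescases \cite{GKTT} introduced a kinetic weight and obtained weighted $C^1$ and $W^{1,p}$ ($p<2$) estimates for the unsteady problem. Pointwise gradient estimates for the steady problem were proved in \cite{CHK1} (linearized) and \cite{CK1} (nonlinear).

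The work closest to ours is that of Chen and Kim \cite{CK2}. For a uniformly convex $C^3$ domain, a $C^1$ wall temperature with small oscillation, and data near equilibrium, they proved that $F_s\in W^{1,p}_x$ for $p<3$, and that $F(t)\to F_s$ exponentially in this space. Related results concern prescribed inflow. Chen, Hsia, Kawagoe and Su \cite{CHKS} studied the linearized equation in small convex domains. They obtained the range $p<2$ in general and $p<3$ under positive curvature, and they constructed particular inflow data for which the endpoints fail. Small nonlinear inflow problems under positive curvature are treated in \cite{CHK2}, and with electric fields in \cite{CJ}. These results do not decide whether the solution of \eqref{F}--\eqref{bc} is actually singular at $p=3$, nor what happens without curvature or smallness.

We answer these questions for solutions with a Gaussian upper bound. Let $\tb(x,v)$ denote the backward exit time.

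\begin{theorem}[Informal statement of the main theorem]\label{thm:informal}
Let $\O$ be bounded, convex and $C^{1,1}$, and let $T_W>0$ be Lipschitz.
\begin{enumerate}
\item Every steady solution with a Gaussian upper bound satisfies
\[
|\nabla_xF_s(x,v)|\le Ce^{-\theta|v|^2}|\nabla_x\tb(x,v)|
\]
for some $\theta>0$. Unsteady solutions with a Gaussian upper bound propagate this estimate uniformly in time. If $F(t)\to F_s$ exponentially, then $\nabla_xF(t)\to\nabla_xF_s$ exponentially.
\item All such steady solutions, for all wall temperatures, have $\nabla_xF_s\in L^p(\O\times\R^3)$ if and only if $\nabla_x\tb\in L^p(\O\times\Sp)$. This condition holds for $p<2$ in every convex domain, and for $p<3$ in uniformly convex ones.
\item If $T_W$ is not constant, then $\nabla_xF_s\notin L^3(\O\times\R^3)$.
\end{enumerate}
\end{theorem}

For the upper bound, we replace smallness by compactness. The tools are velocity averaging \cite{GLPS} and compactness of the gain term, which goes back to Lions \cite{L}. We pass from integral to pointwise bounds along characteristics, as in \cite{G}. Concavity of the distance to the boundary replaces the velocity lemma and the nonlocal-to-local estimate of \cite{GKTT}, both of which need curvature. From \cite{CHK1,CK1,CK2} we take the idea of writing the flux as an integral over the wall, and from \cite{CK2} the integration of the singular weight along chords.

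The lower bound comes from high velocities. A fast molecule can be turned through a given angle by many small deflections, at an arbitrarily small cost in the Gaussian exponent. Hence the hottest part of the wall bounds the velocity tail from below everywhere in the gas. At a colder part of the wall, the gain term at fast grazing velocities is then exponentially larger than every term that could cancel the singularity of $\nabla_x\tb$. Iterating the gain term to obtain Gaussian lower bounds is classical \cite{PW,B}; here we need the precise exponent.

\medskip
\textbf{Notations.} We write $f\lesssim g$ for $f\le Cg$, and $f\sim g$ if $f\lesssim g\lesssim f$. Constants may depend on $\O$, $T_W$, the fixed exponents and the constants in the hypotheses. They never depend on time or on the scale $r$ used below. The letter $c$ denotes a positive constant that may change from line to line. We set $\jv=\sqrt{1+|v|^2}$ and $\hat v=v/|v|$.

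\section{Results}
\subsection{Basic setting}
Throughout, $\O\subset\R^3$ is bounded, open and convex with $C^{1,1}$ boundary, and $T_W>0$ is Lipschitz. We put $T^*=\max T_W$ and fix $0<a<1/(2T^*)$. We call $\O$ \emph{uniformly convex} if each boundary point lies on a sphere of fixed radius $\rho_1$ enclosing $\O$. The domains of \cite{CK2} are of this kind. Set
\[
\gamma_\pm=\{(x,v)\in\p\O\times\R^3:\pm n(x)\cdot v>0\},\qquad \PP=\big(\O\times(\R^3\setminus\{0\})\big)\cup\gamma_+ .
\]
On $\PP$ we define
\[
\tb(x,v)=\sup\{s>0:x-sv\in\O\},\qquad \xb=x-\tb v,\qquad \alpha(x,v)=|n(\xb)\cdot v|.
\]
The weight $\alpha$ is positive, continuous, and constant along characteristics. It equals $|\nabla_x\tb|^{-1}$.

\begin{definition}
Let $I=[0,\infty)$ or $I=\R$. A \emph{bounded solution} is a Borel function $F$ on $I\times(\PP\cup\gamma_-)$ of positive mass such that
\[
0\le F(t,x,v)\le C_0e^{-a|v|^2}\quad\text{for some }C_0<\infty,
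\]
$F$ satisfies \eqref{bc}, and $F$ is absolutely continuous and solves \eqref{F} along each characteristic, up to its endpoints. It is \emph{steady} if it does not depend on $t$.
\end{definition}

\begin{definition}
A function $G_0$ on $\PP\cup\gamma_-$ is \emph{admissible} if it satisfies \eqref{bc}, each $G_0(\cdot,v)$ is locally Lipschitz in $\O$ and continuous up to $\gamma_\pm$, and $|G_0|+\alpha|\nabla_xG_0|\lesssim e^{-a|v|^2}$.
\end{definition}

For $y\in\p\O$ and $\o\in\Sp$ with $n(y)\cdot\o<0$, let $L(y,\o)$ be the length of the chord from $y$ in the direction $\o$. For $O\subset\p\O$ define
\[
\I_p(O)=\int_O\int_{n(y)\cdot\o<0}L(y,\o)\,|n(y)\cdot\o|^{1-p}\dd\o\dd S_y .
\]
We will see that $\I_p(\p\O)=\|\nabla_x\tb\|^p_{L^p(\O\times\Sp)}$.

\subsection{Main result}
We begin with the pointwise estimates.

\begin{theorem}\label{thm:upper}
Let $0<\theta<a$.
\begin{enumerate}
\item Every bounded steady solution $F_s$ is locally Lipschitz in $x$, its flux $\J F_s$ is Lipschitz on $\p\O$, and $\alpha|\nabla_xF_s|\lesssim e^{-\theta|v|^2}$.
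\item Every bounded solution on $[0,\infty)$ with admissible $F(0)$ is locally Lipschitz in $(t,x)$, and $\alpha|\nabla_{t,x}F|\lesssim e^{-\theta|v|^2}$ uniformly in $t$.
\item Suppose in addition that $|F(t)-F_s|\lesssim e^{-\lambda t-a|v|^2}$ with $0<\lambda<\inf\nu_{F_s}$. Then
\[
\alpha\,|\nabla_{t,x}(F-F_s)|\lesssim e^{-\lambda t-\theta|v|^2}.
\]
\end{enumerate}
\end{theorem}

The infimum in (3) is positive by Lemma \ref{lem:positive} below.

\begin{theorem}\label{thm:lower}
Let $F_s$ be a bounded steady solution, and let $x_0\in\p\O$ satisfy $T_W(x_0)<T^*$. There are $c,\delta,R>0$ such that $\alpha|\nabla_xF_s|\ge c$ almost everywhere on
\[
\mathcal G=\{(x,v)\in\O\times\R^3:\ x,\xb\in B(x_0,\delta),\ R\le|v|\le R+1,\ \alpha\le\delta|v|\}.
\]
\end{theorem}

The two theorems determine the Sobolev regularity.

\begin{theorem}\label{thm:W1p}
Let $1\le p<\infty$ and $0<\theta<a$, and let $F_s$ be a bounded steady solution.
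\begin{enumerate}
\item If $\I_p(\p\O)<\infty$, then $e^{\theta|v|^2}\nabla_xF_s\in L^p(\O\times\R^3)$. Moreover, in cases (2) and (3) of Theorem \ref{thm:upper} respectively,
\[
\sup_t\|e^{\theta|v|^2}\nabla_xF(t)\|_{L^p}<\infty,\qquad \|e^{\theta|v|^2}\nabla_x(F(t)-F_s)\|_{L^p}\lesssim e^{-\lambda t}.
\]
The condition holds for all $p<2$, and for all $p<3$ if $\O$ is uniformly convex.
\item If $\nabla_xF_s\in L^p$, then $\I_p(O)<\infty$ for every compact $O\subset\{T_W<T^*\}$.
\item If $T_W$ is not constant, then $\nabla_xF_s\notin L^p$ for $p\ge3$. In case (3) of Theorem \ref{thm:upper} the same is true of $\nabla_xF(t)$ for all large $t$.
\item If $\O$ is uniformly convex and $T_W$ is not constant, then for each $\e>0$
\[
\big|\{(x,v):|v|^\e|\nabla_xF_s|>\Lambda\}\big|\sim\Lambda^{-3}\qquad\text{as }\Lambda\to\infty .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
$\I_p(\p\O)<\infty$ if and only if $\nabla_xF_s\in L^p$ for every Lipschitz wall temperature and every bounded steady solution.
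\end{corollary}

\begin{remark}
The hypotheses are known to hold in two regimes.

First, let $\p\O$ be smooth and fix $\frac14<a<a_0<\frac12$. By \cite{EGKM}, if $\|T_W-1\|_\infty$ is small, there is a bounded steady solution $F_s$ near the Maxwellian. Suppose $F_0\ge0$ is continuous away from the grazing set, satisfies \eqref{bc}, has the same mass as $F_s$, and $\sup e^{a_0|v|^2}|F_0-F_s|$ is small. Then \cite{EGKM} also gives a bounded solution with $F(0)=F_0$ and $|F(t)-F_s|\lesssim e^{-\lambda t-a|v|^2}$ for some $\lambda>0$. So for admissible $F_0$ all the conclusions above hold, in every smooth convex domain.

Second, for arbitrary $T_W$, bounded steady solutions of small mass exist. We prove this in the Appendix.
\end{remark}

\begin{remark}
In the domains of \cite{CK2}, the kinetic weight used there is comparable to $\min\{1,\alpha\}$, and the initial data used there are admissible for some $a>\frac14$. Thus Theorem \ref{thm:W1p} contains the $W^{1,p}_x$ regularity and convergence of \cite{CK2}. We do not need their bound on $\p_tF(0)$ or their compatibility condition for $\p_tF(0)$. We do lose an arbitrarily small amount in the Gaussian exponent.
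\end{remark}

\begin{remark}
The critical exponent of $\I_p(\p\O)$ is $3$ for a uniformly convex domain, $5/2$ for a cylinder closed by two hemispheres, and $2$ when $\p\O$ contains a flat piece. In each case the integral diverges at the critical exponent; see Section \ref{sec:W1p}.
\end{remark}

\begin{remark}
Two matters remain open. We assume the Gaussian upper bound, and we do not prove it for large data. Also, for $2\le p<3$ we do not decide whether $\nabla_xF_s\in L^p$ when $\I_p$ diverges only at the hottest points of the wall. This second gap affects neither Corollary \ref{cor} nor uniformly convex domains.
\end{remark}

\textbf{Outline.} Section \ref{sec:prelim} collects estimates on the geometry and the collision operator. Theorem \ref{thm:upper} is proved in Section \ref{sec:upper}, Theorem \ref{thm:lower} in Section \ref{sec:lower}, and Theorem \ref{thm:W1p} and Corollary \ref{cor} in Section \ref{sec:W1p}.

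\section{Preliminary}\label{sec:prelim}
\subsection{Convexity and the kinetic weight}
Let $D=\operatorname{diam}\O$ and $d(x)=\operatorname{dist}(x,\p\O)$. We use the following standard facts. The function $d$ is concave on $\bar\O$. The normal $n$ is Lipschitz, and two boundary points $x,y$ are joined by a curve in $\p\O$ of length $\lesssim|x-y|$. Each boundary point is touched from inside by a ball of fixed radius $\rho_0$. Hence, for $x,y\in\p\O$ and $\o\in\Sp$,
\begin{gather}
0\le n(x)\cdot(x-y)\lesssim|x-y|^2,\label{quad}\\
d(y+\rho_0\phi\,\o)\ge\rho_0\phi^2/2\qquad\text{if }-n(y)\cdot\o\ge\phi>0.\label{depth}
\end{gather}
The part of a convex surface inside a ball of radius $\rho$ has area at most $4\pi\rho^2$. Applying this to $\p\O$ and, with the coarea formula, to the level sets of $d$, we obtain uniformly in $x$
\begin{equation}\label{area}
\int_{\p\O}\frac{\dd S_y}{|x-y|}\lesssim1,\qquad\int_{\O\cap B(x,\rho)}d^{-1/2}\lesssim\rho^{5/2},\qquad\int_{\{d<\eta\}}d^{-1/2}\lesssim\eta^{1/2}.
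\end{equation}

For fixed $v$, the set $\{x:(x,v)\in\PP\}$ is convex, and on it $\nabla_x\tb=n(\xb)/(n(\xb)\cdot v)$. For two points $x,x'$ of this set put
\[
x_\sigma=(1-\sigma)x+\sigma x',\qquad\beta(x,x',v)=\int_0^1\frac{\dd\sigma}{\alpha(x_\sigma,v)} .
\]
With primes denoting values at $x'$, we have
\begin{equation}\label{dtb}
1\le|v|\beta,\qquad|\tb-\tb'|\le|x-x'|\beta,\qquad|\xb-\xb'|\le2|x-x'||v|\beta .
\end{equation}
Also $\beta(x-sv,x'-sv,v)=\beta(x,x',v)$ for $0\le s<\min\{\tb,\tb'\}$. For fixed $x$, the substitution $y=\xb$, $\ell=\tb$, $v=(x-y)/\ell$ gives
\begin{equation}\label{cov}
\dd\hat v=\frac{n(y)\cdot(y-x)}{|x-y|^3}\dd S_y,\qquad\dd v=\frac{n(y)\cdot(y-x)}{\ell^4}\dd S_y\dd\ell .
\end{equation}

\begin{lemma}\label{lem:beta}
Fix $c>0$.
\begin{enumerate}
\item[(a)] For $x,x'\in\O$, $\ \|e^{-c|v|^2}\beta(x,x',v)\|_{L^2_v}\lesssim d(x)^{-1/2}+d(x')^{-1/2}$.
\item[(b)] Let $x,x'\in\p\O$ with $|x-x'|\le r$, and let $V=\{v:n(x)\cdot v>4\operatorname{Lip}(n)\,r|v|\}$. Then $n(x')\cdot v>0$ on $V$, and
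\[
\int_Ve^{-c|v|^2}\beta(x,x',v)\,n(x)\cdot v\dd v\lesssim1.
\]
If $|g(v)|+|g'(v)|\lesssim e^{-a|v|^2}$, then
\[
\Big|\int g\,(n(x)\cdot v)_+\dd v-\int g'\,(n(x')\cdot v)_+\dd v\Big|\lesssim r+\int_V|g-g'|\,n(x)\cdot v\dd v .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By convexity, $n(y)\cdot(y-x)\ge d(x)$ for $y\in\p\O$. So \eqref{cov} and \eqref{area} give
\[
\int\frac{e^{-2c|v|^2}}{\alpha(x,v)^2}\dd v\lesssim\int_{\p\O}\frac{\dd S_y}{|x-y|\;n(y)\cdot(y-x)}\lesssim\frac1{d(x)} .
\]
Now use Minkowski's inequality and $d(x_\sigma)\ge\min\{d(x),d(x')\}$.

(b) Let $x^*$ be a boundary point nearest to $x_\sigma$, and let $n^*=n(x^*)$. Then $|x^*-x|\le2r$, so $n(x)\cdot v\le2n^*\cdot v$ on $V$. In particular $n(x')\cdot v>0$ on $V$. For $y\in\p\O$, \eqref{quad} gives
\[
n^*\cdot(x_\sigma-y)\le n^*\cdot(x^*-y)\lesssim|x^*-y|^2\le4|x_\sigma-y|^2.
\]
Therefore, by \eqref{cov} and \eqref{area},
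\[
\int_Ve^{-c|v|^2}\frac{n(x)\cdot v}{\alpha(x_\sigma,v)}\dd v\lesssim\int_{\p\O}\frac{(n^*\cdot(x_\sigma-y))_+}{|x_\sigma-y|^3}\dd S_y\lesssim1 .
\]
Integration in $\sigma$ proves the first bound. The second holds because $(n(x)\cdot v)_+$ and $(n(x')\cdot v)_+$ differ by $O(r|v|)$, and both are $O(r|v|)$ outside $V$.
\end{proof}

Let $t_0=\inf I\in\{0,-\infty\}$. We write $X=(t,x)$, $\bar v=(1,v)$ and $\tau=\tau(X,v)=\min\{\tb,t-t_0\}$. For $m\ge0$ on $I\times\O$ and $\kappa>0$ define
\[
S_\kappa m(X,v)=\int_0^\tau e^{-\kappa s}m(X-s\bar v)\dd s,\qquad\|m\|_1=\sup_{t\in I}\int_t^{t+1}\!\!\int_\O m ,
\]
with $S_\kappa m=0$ when $(x,v)\notin\PP$.

\begin{lemma}\label{lem:line}
Suppose $0\le m\le Nd^{-1/2}$.
\begin{enumerate}
\item[(a)] $S_\kappa m(X,v)\le CN\kappa^{-1}d(x)^{-1/2}$ for $x\in\O$, with $C$ independent of $\kappa$.
\item[(b)] $S_\kappa m(X,v)\le C_\kappa N\min\{1,\tb\}^{1/2}|v|^{1/2}/\alpha(x,v)$.
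\item[(c)] $\int e^{-c|v|^2}S_\kappa m(X,v)\dd v\le C_{c,\kappa}\,(N\eta^{1/2}+\eta^{-3}\|m\|_1)$ for all $X\in I\times\bar\O$ and $\eta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By concavity, $d(x-sv)\ge(1-s/\tb)d(x)$. Splitting the integral at $\tb/2$, we get
\[
\int_0^{\tb}e^{-\kappa s}(1-s/\tb)^{-1/2}\dd s\lesssim\kappa^{-1}+\tb e^{-\kappa\tb/2}\lesssim\kappa^{-1}.
\]

(b) Put $\phi=\alpha/|v|$. By \eqref{depth}, the chord through $x$ in the direction $v$ has a point where $d\ge\rho_0\phi^2/2$. Its length is at most $D$, so concavity gives $d(x-sv)\gtrsim\phi^2|v|\min\{s,\tb-s\}$. Integrate in $s$.

(c) Substitute $y=x-sv$. The integral is at most
\[
\int_0^{t-t_0}e^{-\kappa s}\int_\O s^{-3}e^{-c|x-y|^2/s^2}m(t-s,y)\dd y\dd s .
\]
By \eqref{area}, the inner integral is $\lesssim Ns^{-1/2}$. We use this for $s<\eta$. The part $s>\eta$ is $\lesssim\eta^{-3}\|m\|_1$.
\end{proof}

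\subsection{The collision operator}
Writing $u-v=p+q$ with $p\parallel\o$ and $q\perp\o$ gives Carleman's formula
\begin{equation}\label{carleman}
Q^+(\Psi,g)(v)=2\int_{\R^3}\frac{g(v+p)}{|p|}\int_{p^\perp}\Psi(v+q)\dd q\dd p=2\int_{\Sp}g_v\,\mathcal F\Psi_v\dd\o .
\end{equation}
Here $g_v(\o)=\int_0^\infty g(v+\rho\o)\rho\dd\rho$, and $\mathcal F\psi(\o)=\int_{\Sp\cap\o^\perp}\psi$ is the Funk transform. On spherical harmonics of degree $l$ it acts as multiplication by $2\pi P_l(0)$, where $P_l$ is the Legendre polynomial. These numbers tend to zero, so $\mathcal F$ is self-adjoint and compact on $L^2(\Sp)$. In particular $Q^+$ is symmetric. Conservation of energy gives
\begin{equation}\label{Qbdd}
|Q^+(g,\Psi)|\lesssim\jv e^{-a|v|^2},\quad|\nu_g|\lesssim\jv,\quad|\nabla_v\nu_g|\lesssim1\qquad\text{if }|g|+|\Psi|\lesssim e^{-a|v|^2}.
\end{equation}

Fix $0<\theta<a$ and put $w=e^{\theta|v|^2}$. For a function $g$ of $v$ define
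\[
\|g\|_*=\sup_{u\in\R^3}\|wg\|_{L^2(B(u,1))},\qquad[g]=\sup_v\frac{|\nu_g(v)|}{\jv}+\sup_{v,\Psi}\frac{w(v)|Q^+(g,\Psi)(v)|}{\jv^{1/2}},
\]
where $\Psi$ ranges over the Borel functions with $|\Psi|\le e^{-a|\cdot|^2}$.

\begin{lemma}\label{lem:compact}
We have $[g]\lesssim\|g\|_*$. For each $\e>0$ there are finitely many $\varphi_j\in C_c^\infty(\R^3)$ such that, for all $g$,
\[
[g]\le\e\|g\|_*+\sum_j\Big|\int g\varphi_j\dd v\Big| .
\]
\end{lemma}

\begin{proof}
Put $\sigma=v\cdot\hat p$. The integral over $p^\perp$ in \eqref{carleman} is $O(e^{-a\sigma^2})$, and $w(v)/w(v+p)=e^{-2\theta\sigma|p|-\theta|p|^2}$. Since
\[
-a\sigma^2-2\theta\sigma|p|-\theta|p|^2\le-\theta(1-\theta/a)|p|^2,
\]
we obtain
\[
w(v)|Q^+(g,\Psi)(v)|\lesssim\int\frac{e^{-c|p|^2}}{|p|}|wg|(v+p)\dd p\lesssim\|g\|_* .
\]
For large $R$, the ranges $|v|>R$ and $|p|>R$ therefore contribute at most $\e\|g\|_*$ to the second term of $[g]$.

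For $|v|\le R$, the functions $\Psi_v$ are bounded in $L^2(\Sp)$. Since $\mathcal F$ is compact, the functions $\mathbf 1_{|p|\le R}|p|^{-1}\mathcal F\Psi_v(\hat p)$ form a precompact set in $L^2(\R^3)$. So do their translates by $v$, multiplied by $w(v)\jv^{-1/2}$. We cover this set by finitely many small $L^2$ balls with centers in $C_c^\infty(B(0,2R+1))$. This proves the claim for the second term of $[g]$.

For the first term, the kernels $u\mapsto|v-u|/\jv$ are $1$-Lipschitz and $O(\langle u\rangle)$. Hence this term is $\lesssim\|g\|_*$, the range $|u|>R$ contributes at most $\e\|g\|_*$, and the Arzel\`a--Ascoli theorem applies on $|u|\le R$.
\end{proof}

\subsection{Characteristics and positivity}
If $\p_tG+v\cdot\nabla_xG+\nu G=H$ along characteristics, then for $0\le s\le\tau$
\begin{equation}\label{duhamel}
G(X,v)=E(X,v,s)G(X-s\bar v,v)+\int_0^sE(X,v,\sigma)H(X-\sigma\bar v,v)\dd\sigma,
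\end{equation}
where $E(X,v,s)=\exp\big(-\int_0^s\nu(X-\sigma\bar v,v)\dd\sigma\big)$. Note that
\begin{equation}\label{short}
\jv s\le s+D\qquad\text{for }0\le s\le\tb .
\end{equation}
For a bounded solution we use \eqref{duhamel} with $\nu=\nu_F$ and $H=Q^+(F,F)\ge0$. By \eqref{short}, $E\gtrsim1$ whenever $s\lesssim1$ or $|v|\gtrsim1$.

For $X=(t,x)$ and $Y=(s,y)$ in $\R\times\p\O$, put
\begin{align*}
\Gamma(x,y)&=[n(x)\cdot(x-y)]\,[n(y)\cdot(y-x)],\\
\K(X,Y)&=\mathbf 1_{s<t}\frac{\Gamma(x,y)}{(t-s)^5}M_W\Big(y,\frac{x-y}{t-s}\Big).
\end{align*}
By \eqref{cov}, for any $h\ge0$,
\begin{equation}\label{kernel}
\int_{n(x)\cdot v>0}h(X-\tb\bar v,v)M_W(\xb,v)\,n(x)\cdot v\dd v=\int_{\R\times\p\O}h\Big(Y,\frac{x-y}{t-s}\Big)\K(X,Y)\dd Y .
\end{equation}
The function $\Gamma\ge0$ is continuous and symmetric. It is positive when $y$ is not on the tangent plane at $x$, because the open segment from $x$ to $y$ then lies in $\O$. Two planes cannot cover $\p\O$, so by compactness
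\begin{equation}\label{doeblin}
\inf_{x,y\in\p\O}\int_{\p\O}\Gamma(x,y')\Gamma(y',y)\dd S_{y'}>0 .
\end{equation}

\begin{lemma}\label{lem:positive}
For each bounded solution there is $t_1$ such that, for $t\ge t_1$,
\[
F(t,x,v)\gtrsim M_W(\xb,v)\ \text{ when }|v|\ge1,\qquad\nu_F(t,x,v)\gtrsim\jv\ \text{ for all }v .
\]
\end{lemma}

\begin{proof}
Let $z=\J F$. Mass is conserved, by Green's formula and $\int_{n\cdot v<0}M_W|n\cdot v|\dd v=1$. By the upper bound on $F$, there is $\delta>0$ such that at all times half of the mass has $|v|\ge\delta$. These molecules reach the wall within time $D/\delta$, and $E\gtrsim1$ along the way. Hence
\[
\int_t^{t+D/\delta}\int_{\p\O}z\gtrsim1\qquad\text{for all }t.
\]
Put $T=3+D/\delta$. For $t\ge T$, \eqref{duhamel} and \eqref{kernel} give
\[
z(t,x)\gtrsim\int_{t-T}^{t-1}\int_{\p\O}\Gamma(x,y)z(s,y)\dd S_y\dd s .
\]
Apply this twice and use \eqref{doeblin}. For $t\ge2T$ we get $z(t,x)\gtrsim\int_{t-T}^{t-3}\int_{\p\O}z\gtrsim1$. The first claim now follows from \eqref{duhamel}, with $t_1=2T+D$. It implies the second.
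\end{proof}

\section{Uniform-in-time weighted Lipschitz estimate}\label{sec:upper}
All three parts of Theorem \ref{thm:upper} follow from one proposition. For $Y=(s,y)$ and $Y'=(s',y')$ in $I\times\O$, write $G(Y)=G(Y,\cdot)$ and
\[
\Delta(Y,Y')=[G(Y)-G(Y')]+|Y-Y'|\big(d(y)^{-1/2}+d(y')^{-1/2}\big).
\]

\begin{proposition}\label{prop}
Let $G,\nu,H$ be Borel functions such that $G$ satisfies \eqref{duhamel} and \eqref{bc} on $I$. If $I=[0,\infty)$, let $G(0)$ be admissible. Assume that, for some $\kappa,c>0$,
\begin{gather}
|G|+\jv^{-1}|H|\lesssim e^{-a|v|^2},\quad|\nu|\lesssim\jv,\quad|\nabla_v\nu|\lesssim1,\quad E(X,v,s)\lesssim e^{-2\kappa s},\label{H1}\\
|\nu(Y,v)-\nu(Y',v)|\lesssim\jv\Delta(Y,Y'),\label{H2}\\
w|H(Y,v)-H(Y',v)|\lesssim\jv^{1/2}\Delta(Y,Y')+|Y-Y'|e^{-c|v|^2}\beta(y,y',v).\label{H3}
\end{gather}
Then $\zeta=\J G$ is Lipschitz on $I\times\p\O$, each $G(\cdot,v)$ is locally Lipschitz on $I\times\O$, and $\alpha|\nabla_{t,x}G|\lesssim\jv w^{-1}$.
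\end{proposition}

Since $G$ is not known to be differentiable, we work at a fixed scale $0<r\le1$. Define
\[
A=\sup_{|X-X'|\le r}\frac{\|G(X)-G(X')\|_*}{r\,(d(x)^{-1/2}+d(x')^{-1/2})},\qquad Z=\sup_{|X-X'|\le r}\frac{|\zeta(X)-\zeta(X')|}{r},
\]
where the points range over $I\times\O$ and $I\times\p\O$ respectively. Both numbers are $\lesssim1/r$, hence finite. We will bound them independently of $r$.

\subsection{Preparation: a majorant that is small on average}
The first inequality below is a fixed-scale version of the pointwise inequality of Haj\l asz \cite{H}.

\begin{lemma}\label{lem:m}
There is a Borel function $m\ge0$ on $I\times\O$ such that
\begin{equation}\label{m}
\Delta(Y,Y')\le r\,(m(Y)+m(Y'))\ \text{ for }|Y-Y'|\le r,\qquad m\lesssim(1+A)d^{-1/2}.
\end{equation}
Moreover, for every $\e>0$ there is $C_\e$, independent of $r$, such that
\begin{equation}\label{Theta}
\Theta:=\sup_{X\in I\times\bar\O}\int e^{-\theta|v|^2/2}S_\kappa m(X,v)\dd v\le\e A+C_\e .
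\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: construction.} Let $U_\eta=\{(s,y)\in I\times\O:d(y)>\eta,\ s>t_0+\eta\}$. For $Y\in U_{2r}$, let $m_0(Y)$ be the average of $r^{-1}[G(Y)-G(Y+e)]$ over $e\in\R^4$ with $|e|<r$. Elsewhere let $m_0=Ad^{-1/2}$. By Lemma \ref{lem:compact}, $m_0\lesssim Ad^{-1/2}$.

We claim that $[G(Y)-G(Y')]\lesssim r(m_0(Y)+m_0(Y'))$ when $|Y-Y'|\le r$. If both points lie in $U_{2r}$, average the triangle inequality over $B(Y,r)\cap B(Y',r)$, which contains a ball of radius $r/2$. If neither does, use the definition of $A$. If only $Y'$ does, use the definition of $A$ and $d(y)\le\frac32d(y')$. Thus $m=Cm_0+d^{-1/2}$ satisfies \eqref{m}.

\textit{Step 2: averaging.} We show that $\|m_0\|_1\le\e A+C_\e$ for every $\e>0$. Fix small $\eta,\e'>0$. If $r\ge\eta/4$, then $\|m_0\|_1\lesssim A\lesssim1/\eta$. So let $r<\eta/4$. By \eqref{area}, the complement of $U_\eta$ contributes $O(A\eta^{1/2})$.

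For $|e|<r$ put $g=r^{-1}(G-G(\cdot+e))$. Lemma \ref{lem:compact} gives, on $U_\eta$,
\[
[g(Y)]\le C\e'Ad(y)^{-1/2}+\sum_j\Big|\int g(Y,v)\varphi_j(v)\dd v\Big| ,
\]
where the $\varphi_j$ depend only on $\e'$ and are supported in some ball $B_R$. Fix a time interval of length one. Choose $\chi\in C_c^\infty(U_{\eta/2})$ equal to $1$ on the part of $U_\eta$ over this interval, with support of duration at most $2$ and with bounds depending only on $\eta$. We have
\[
(\p_t+v\cdot\nabla_x)g=\frac{H-H(\cdot+e)}r-\nu g-G(\cdot+e)\frac{\nu-\nu(\cdot+e)}r .
\]
By \eqref{H1}--\eqref{H3} and Lemma \ref{lem:beta}(a), both $\chi g$ and $(\p_t+v\cdot\nabla_x)(\chi g)$ have norm at most $C_{\eta,R}(1+A)$ in $L^2(\R^4\times B_R)$.

The averaging lemma \cite{GLPS} states that, for $\varphi\in C_c^\infty(B_R)$,
\[
\Big\|\int u\varphi\dd v\Big\|_{H^{1/2}(\R^4)}\le C_\varphi\big(\|u\|_{L^2(\R^4\times B_R)}+\|(\p_t+v\cdot\nabla_x)u\|_{L^2(\R^4\times B_R)}\big).
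\]
So $\varrho_j=\chi\int g\varphi_j\dd v$ satisfies $\|\varrho_j\|_{H^{1/2}}\le C_{\eta,\e'}(1+A)$. On the other hand, $\int g\varphi_j\dd v$ is a difference quotient of the bounded function $\int G\varphi_j\dd v$. Moving the difference onto the test function gives $\|\varrho_j\|_{H^{-1}}\le C_{\eta,\e'}$. By interpolation, $\|\varrho_j\|_{L^2}\le C_{\eta,\e'}(1+A)^{2/3}$. Averaging in $e$, we conclude that
\[
\|m_0\|_1\le C(\eta^{1/2}+\e')A+C_{\eta,\e'}(1+A)^{2/3}.
\]
Young's inequality gives the claim.

Finally, Lemma \ref{lem:line}(c) gives $\Theta\lesssim(1+A)\eta^{1/2}+\eta^{-3}\|m\|_1$ for any $\eta>0$. Choose $\eta$ small, and then apply Step 2. This proves \eqref{Theta}.
\end{proof}

\subsection{Preparation: differences along characteristics}
By \eqref{duhamel} and \eqref{bc}, $G=G^b+G^c$, where
\begin{align*}
G^b(X,v)&=E(X,v,\tau)\,\zeta(t-\tau,\xb)M_W(\xb,v),\\
G^c(X,v)&=E(X,v,\tau)\,G^0(X,v)+\int_0^\tau E(X,v,s)H(X-s\bar v,v)\dd s .
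\end{align*}
Here $G^0(X,v)=G(0,x-tv,v)-\zeta(0,\xb)M_W(\xb,v)$ if $I=[0,\infty)$ and $t<\tb$, and $G^0=0$ otherwise. All three functions are $O(e^{-a|v|^2})$. Put
\[
\Sigma(X,v)=\jv^{1/2}S_{\kappa\jv}m(X,v).
\]

\begin{lemma}\label{lem:diff}
Let $X,X'\in I\times\bar\O$ with $|X-X'|\le r$, and let $(x,v),(x',v)\in\PP$. With $\beta=\beta(x,x',v)$, $\Sigma=\Sigma(X,v)$ and $\Sigma'=\Sigma(X',v)$,
\begin{align}
w|G^c(X,v)-G^c(X',v)|&\lesssim r\big(e^{-c|v|^2}\beta+\Sigma+\Sigma'\big),\label{Gc}\\
w|G^b(X,v)-G^b(X',v)|&\lesssim r\big((1+Z)e^{-c|v|^2}\beta+\Sigma+\Sigma'\big).\label{Gb}
\end{align}
\end{lemma}

\begin{proof}
Powers of $\jv$ will be absorbed by $we^{-a|v|^2}$. We may assume $\tau\le\tau'$. By \eqref{dtb}, $\tau'-\tau\lesssim r\jv\beta$. By \eqref{H1} and \eqref{short}, $E\lesssim e^{-2\kappa\jv s}$. Hence \eqref{H2} and \eqref{m} give, for $s\le\tau$,
\begin{equation}\label{dE}
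|E(X,v,s)-E(X',v,s)|\lesssim r\jv^{1/2}e^{-\kappa\jv s}(\Sigma+\Sigma').
\end{equation}
Since $|\p_sE|\lesssim\jv$, it follows that
\begin{equation}\label{dE2}
|E(X,v,\tau)-E(X',v,\tau')|\lesssim r\jv^2\beta+r\jv^{1/2}(\Sigma+\Sigma').
\end{equation}
Joining boundary points by steps of length at most $r$ shows that $|\zeta(Y)-\zeta(Y')|\lesssim Z(|Y-Y'|+r)$ for all $Y,Y'\in I\times\p\O$. So, by \eqref{dtb},
\[
|\zeta(t-\tau,\xb)-\zeta(t'-\tau',\xb')|\lesssim Zr\jv\beta .
\]
Also $|M_W(\xb,v)-M_W(\xb',v)|\lesssim r\jv\beta e^{-a|v|^2}$. With \eqref{dE2}, this proves \eqref{Gb}.

Next consider the integral in $G^c$. The interval $(\tau,\tau')$ contributes $O(r\jv^2\beta e^{-a|v|^2})$. On $(0,\tau)$ we use \eqref{dE} for the difference of $E$. For the difference of $H$ we use \eqref{H3}, \eqref{m}, and the invariance of $\beta$ along characteristics. All these terms are bounded as in \eqref{Gc}.

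It remains to treat $G^0$ when $I=[0,\infty)$. Admissibility gives
\[
|G(0,x,v)-G(0,x',v)|\lesssim|x-x'|e^{-a|v|^2}\beta,
\]
so $\zeta(0,\cdot)$ is Lipschitz by Lemma \ref{lem:beta}(b). Let $X_\sigma=(t_\sigma,x_\sigma)$ run along the segment from $X$ to $X'$. The function $\sigma\mapsto G^0(X_\sigma,v)$ is continuous, because $G(0)$ satisfies \eqref{bc}. It vanishes where $t_\sigma\ge\tb(x_\sigma,v)$. Elsewhere its derivative is $O\big(r\jv e^{-a|v|^2}/\alpha(x_\sigma,v)\big)$, since $\alpha$ is constant along characteristics. Thus
\[
|G^0(X,v)-G^0(X',v)|\lesssim r\jv e^{-a|v|^2}\beta .
\]
With \eqref{dE2}, this completes the proof of \eqref{Gc}.
\end{proof}

\subsection{Preparation: the boundary flux}
The next estimate has no $Z$ on its right side. We achieve this by comparing characteristics that leave the wall at the same place and time.

\begin{lemma}\label{lem:flux}
$Z\lesssim1+\Theta$.
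\end{lemma}

\begin{proof}
Let $X,X'\in I\times\p\O$ with $|X-X'|\le r$ and $t\le t'$. By Lemma \ref{lem:beta}(b) and \eqref{Gc},
\[
|\J G^c(X)-\J G^c(X')|\lesssim r(1+\Theta).
\]
For $G^b$, \eqref{kernel} gives
\[
\J G^b(X)=\int_{\R\times\p\O}\zeta(\max\{s,t_0\},y)\,\K(X,Y)\,\EE(X,Y)\dd Y ,
\]
where $\EE(X,Y)=E(X,v,\tau)$ with $v=(x-y)/(t-s)$ and $\tau=t-\max\{s,t_0\}$. The first factor is bounded and independent of $X$, and $\EE\lesssim1$. With primes denoting values at $X'$, it therefore suffices to prove
\begin{equation}\label{two}
\int|\K-\K'|\dd Y\lesssim r,\qquad\int\min\{\K,\K'\}\,|\EE-\EE'|\dd Y\lesssim r(1+\Theta).
\end{equation}

\textit{Step 1: the first bound.} Join $X$ to $X'$ by a curve $\sigma\mapsto(t_\sigma,\xi_\sigma)\in I\times\p\O$, $0\le\sigma\le1$, of speed $O(r)$. Put $\rho=|\xi_\sigma-y|$ and $\ell=t_\sigma-s$. By \eqref{quad}, both factors of $\Gamma(\xi_\sigma,y)$ are $O(\rho^2)$. Since $n(\xi_\sigma)\cdot\dot\xi_\sigma=0$, their derivatives in $\sigma$ are
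\[
\tfrac{\mathrm d}{\mathrm d\sigma}n(\xi_\sigma)\cdot(\xi_\sigma-y)\qquad\text{and}\qquad(n(\xi_\sigma)-n(y))\cdot\dot\xi_\sigma,
\]
and both are $O(r\rho)$. Hence, for $y$ off the curve,
\[
|\p_\sigma\K|\lesssim r\,\mathbf 1_{\ell>0}\Big(\frac{\rho^3}{\ell^5}+\frac{\rho^4}{\ell^6}\Big)e^{-a\rho^2/\ell^2}.
\]
The integral of the right side in $s$ is $O(r/\rho)$. Integrating in $y$ by \eqref{area}, and then in $\sigma$, proves the first bound.

\textit{Step 2: the second bound.} Fix $Y$ with $\K,\K'>0$. Let $\ell=t-s$ and $\ell'=t'-s$, so that $0\le\ell'-\ell\le r$. Put $P_\sigma=Y+\sigma(X-Y)$ and $P'_\sigma=Y+\sigma(X'-Y)$. Then $|P_\sigma-P'_\sigma|\le r$, and
\[
-\log\EE=\ell\int_{\sigma_0}^1\nu(P_\sigma,v)\dd\sigma,\qquad-\log\EE'=\ell'\int_{\sigma_0'}^1\nu(P'_\sigma,v')\dd\sigma,
\]
where $v'=(x'-y)/\ell'$, $\sigma_0=(t_0-s)_+/\ell$ and $\sigma_0'=(t_0-s)_+/\ell'$. We have
\[
0\le\ell'(\sigma_0-\sigma_0')\le r,\qquad\ell|v-v'|=|x-x'+(\ell'-\ell)v'|\lesssim r\langle v'\rangle .
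\]
By \eqref{H1}, \eqref{H2} and \eqref{m}, for $\sigma_0<\sigma<1$,
\[
|\nu(P_\sigma,v)-\nu(P'_\sigma,v')|\lesssim|v-v'|+r\min\{\jv,\langle v'\rangle\}\,(m(P_\sigma)+m(P'_\sigma)).
\]
Consequently
\[
|\log\EE-\log\EE'|\lesssim r\langle v'\rangle+r\jv\int_0^\tau m(X-\sigma\bar v)\dd\sigma+r\langle v'\rangle\int_0^{\tau'}m(X'-\sigma\bar v')\dd\sigma .
\]
Since $0\le\tau'-\tau\le1$, we have $\max\{\EE,\EE'\}\lesssim e^{-\kappa\tau'}$. Therefore
\[
|\EE-\EE'|\lesssim r\big(\langle v'\rangle+\jv S_\kappa m(X,v)+\langle v'\rangle S_\kappa m(X',v')\big).
\]
Integrate the middle term against $\K$ and the other two against $\K'$, using \eqref{kernel}. This proves \eqref{two}.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}
Let $x\in\O$. By \eqref{m} and Lemma \ref{lem:line}(a),
\[
\Sigma(X,v)\lesssim(1+A)\jv^{-1/2}d(x)^{-1/2}.
\]
Also $\int_{|v|\le R}\Sigma\dd v\le C_R\Theta$. We use the first bound for $|v|>R$, and both bounds for $|v|\le R$. Since $d\le D$, this gives
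\[
\sup_u\|\Sigma(X,\cdot)\|_{L^2(B(u,1))}\le\Big(C(1+A)R^{-1/2}+C_R\sqrt{(1+A)\Theta}\Big)d(x)^{-1/2}.
\]
Combining this with Lemmas \ref{lem:diff}, \ref{lem:beta}(a) and \ref{lem:flux}, we obtain
\[
A\le C(1+\Theta)+C(1+A)R^{-1/2}+C_R\sqrt{(1+A)\Theta}.
\]
Choose $R$ large, and then $\e$ small in \eqref{Theta}. The result is $A\le\frac12A+C$. As $A$ is finite, $A$, $\Theta$ and $Z$ are bounded independently of $r$. In particular $\zeta$ is Lipschitz.

Now $m\lesssim d^{-1/2}$, so Lemma \ref{lem:line}(b) gives $\Sigma\lesssim\jv/\alpha$. Lemma \ref{lem:diff} with $r=|X-X'|\le1$ yields
\[
w|G(X,v)-G(X',v)|\lesssim|X-X'|\,\jv\Big(\beta(x,x',v)+\frac1{\alpha(x,v)}+\frac1{\alpha(x',v)}\Big).
\]
Since $\alpha$ is continuous and positive, the proposition follows. \qed

\subsection{Proof of Theorem \ref{thm:upper}}
We abbreviate $\delta G=G(Y)-G(Y')$.

For (1) and (2), take $G=F$, $\nu=\nu_F$ and $H=Q^+(F,F)$, with $I=\R$ in the steady case. Condition \eqref{H1} follows from \eqref{Qbdd} and Lemma \ref{lem:positive}. Since
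\[
\delta\nu=\nu_{\delta F},\qquad\delta H=Q^+(\delta F,F(Y)+F(Y')),
\]
conditions \eqref{H2} and \eqref{H3} hold by the definition of $[\,\cdot\,]$. Proposition \ref{prop} applies for every $\theta<a$, so the factor $\jv$ can be absorbed. This proves (1) and (2).

We integrate these gradient bounds along segments, and use Lemmas \ref{lem:beta}(a) and \ref{lem:compact}. For any $\theta<a'<a$, and for both $F$ and $F_s$, we get
\begin{equation}\label{dF}
|\delta F|\lesssim|Y-Y'|e^{-a'|v|^2}\beta(y,y',v),\qquad[\delta F]\lesssim|Y-Y'|\big(d(y)^{-1/2}+d(y')^{-1/2}\big).
\end{equation}

For (3), apply Proposition \ref{prop}, with $a'$ in place of $a$, to
\[
G=e^{\lambda t}(F-F_s),\qquad\nu=\nu_F-\lambda,\qquad H=Q^+(G,F+F_s)-F_s\nu_G .
\]
By (1), $G(0)$ is admissible with exponent $a'$. Lemma \ref{lem:positive} gives $\nu_F\ge(1-Ce^{-\lambda t})\nu_{F_s}$. So $\nu$ has a positive lower bound for large $t$, while $\nu\ge-\lambda$ at all times. Thus \eqref{H1} holds. Condition \eqref{H2} follows from \eqref{dF}. Finally,
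\[
\delta H=Q^+\big(\delta G,(F+F_s)(Y)\big)+Q^+\big(\delta F+\delta F_s,G(Y')\big)-F_s(Y)\nu_{\delta G}-(\delta F_s)\,\nu_{G(Y')}.
\]
After multiplication by $w$, the first and third terms are $O(\jv^{1/2}[\delta G])$. The other two are controlled by \eqref{dF}. So \eqref{H3} holds, and (3) follows. \qed

\section{Lower bound near the grazing set}\label{sec:lower}
In this section $F=F_s$ is a bounded steady solution, $Q^+=Q^+(F,F)$, and $b_1=1/(2\min T_W)$. By Lemma \ref{lem:positive}, $F\gtrsim e^{-b_1|v|^2}$ for $|v|\ge1$.

\subsection{The velocity tail}
A deflection of size $\e$ costs only $O(\e^2)$ in the Gaussian exponent.

\begin{lemma}\label{lem:deflect}
Let $y\in\O$, and let $\mathcal C=\Sp\cap B(\o_0,\delta)$ with $\o_0\in\Sp$ and $0<\delta\le1$. Suppose that $F(y,\rho\o)\ge c_0e^{-b\rho^2}$ for $\rho\ge1$ and $\o\in\mathcal C$, where $b>0$. If $|v|\ge1$ and $\mathcal C\subset B(\hat v,\e)$, then
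\[
Q^+(y,v)\ge c\,e^{-(b+b_1\e^2)|v|^2},
\]
where $c>0$ depends only on $F,c_0,b,\delta,\e$.
\end{lemma}

\begin{proof}
In \eqref{carleman} keep only those $p=u-v$ with
\[
|v|\le|u|\le|v|+1,\qquad\hat u\in\mathcal C,\qquad|\hat u-\hat v|\ge\delta/2 .
\]
This set has volume $\gtrsim\delta^2|v|^2$, and on it $\delta|v|/2\le|p|\le\e|v|+1$. Since $2v\cdot p=|u|^2-|v|^2-|p|^2$, the distance $h$ from the plane $v+p^\perp$ to the origin satisfies
\[
h=\frac{|v\cdot p|}{|p|}\le\frac{2|v|+1}{2|p|}+\frac{|p|}2\le\frac4\delta+\frac{\e|v|}2 .
\]
The integral of $F(y,\cdot)$ over this plane is $\gtrsim e^{-b_1h^2}$. Hence
\[
Q^+(y,v)\ge c\exp\big(-b(|v|+1)^2-b_1(4/\delta+\e|v|/2)^2\big).
\]
The terms linear in $|v|$ are absorbed by $\frac34b_1\e^2|v|^2$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $b>1/(2T^*)$.
\begin{enumerate}
\item[(a)] For each compact $K\subset\O$, $\ F(y,v)\gtrsim e^{-b|v|^2}$ for $y\in K$ and $|v|\ge1$.
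\item[(b)] For each $x_0\in\p\O$ there is $\delta_0>0$ such that $Q^+(y,v)\gtrsim e^{-b|v|^2}$ whenever $y\in\O\cap B(x_0,\delta_0)$, $|v|\ge1$ and $|n(x_0)\cdot\hat v|\le\delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $(y,\o)\in\O\times\Sp$, let $\mathfrak b(y,\o)$ be the infimum of the $b'>0$ with the following property: $F(y',\rho\o')\ge ce^{-b'\rho^2}$ for some $c>0$, all $\rho\ge1$, and all $(y',\o')$ in some neighborhood of $(y,\o)$. By Lemma \ref{lem:positive} and the continuity of $\xb$,
\begin{equation}\label{bwall}
\mathfrak b(y,\o)\le\frac1{2T_W(\xb(y,\o))}.
\end{equation}

Let $b'>\mathfrak b(y,\o)$ and $\e>|\o-\o_1|$. Apply Lemma \ref{lem:deflect} with a small cap around $\o$. It gives $Q^+(y',v)\ge ce^{-(b'+b_1\e^2)|v|^2}$ for $|v|\ge1$ and $(y',\hat v)$ near $(y,\o_1)$. Now use \eqref{duhamel} over a time $\eta/|v|$, with $\eta$ small. In a smaller neighborhood we get $F(y',v)\ge c|v|^{-1}e^{-(b'+b_1\e^2)|v|^2}$. Therefore
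\[
\mathfrak b(y,\o_1)\le\mathfrak b(y,\o)+b_1|\o-\o_1|^2\qquad\text{for all }\o,\o_1\in\Sp .
\]
Divide an arc into $N$ equal steps and let $N\to\infty$. This shows that $\mathfrak b(y,\cdot)$ is constant. Some direction $\o$ has $T_W(\xb(y,\o))=T^*$, so \eqref{bwall} gives $\mathfrak b\le1/(2T^*)$ everywhere. Part (a) follows from the compactness of $K\times\Sp$.

(b) Choose $b'\in(1/(2T^*),b)$ and a small $\e>0$ with $b'+36b_1\e^2\le b$. Let $y\in\O$ and $\o\in\Sp$ satisfy $|y-x_0|<\rho_0\e^2/4$ and $n(x_0)\cdot\o\ge\e$. By \eqref{depth}, the point $y-\rho_0\e\o$ lies in the compact set $\{d\ge\rho_0\e^2/4\}$. So (a) and \eqref{duhamel} give $F(y,\rho\o)\gtrsim e^{-b'\rho^2}$ for $\rho\ge1$.

If $|n(x_0)\cdot\hat v|\le\e$, then the set $\{\o:n(x_0)\cdot\o\ge\e\}\cap B(\hat v,6\e)$ contains a cap of radius $\e$. Lemma \ref{lem:deflect} now gives (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
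Choose $1/(2T^*)<b<b'<1/(2T_W(x_0))$. Take $\delta_0$ from Lemma \ref{lem:tail}(b), and decrease it so that
\begin{equation}\label{cold}
\jv^3M_W(y,v)\lesssim e^{-b'|v|^2}\qquad\text{for }y\in\p\O\cap B(x_0,\delta_0).
\end{equation}
Let $\delta\ll\min\{\delta_0,1\}$. Suppose that $x\in\O$, that $x,\xb\in B(x_0,\delta)$, that $|v|\ge1$, and that $\alpha\le\delta|v|$. Then $\tb\le2\delta$ and $|n(x_0)\cdot\hat v|\le\delta_0$. The constants below are independent of $\delta$, $x$ and $v$.

Put $x'=x-hn(\xb)$ and let $h\downarrow0$. Then $\tb'=\tb+h/\alpha+o(h)$ and $|\xb'-\xb|\lesssim h|v|/\alpha$. Write $z=\J F$, $E(s)=E(x,v,s)$ and $E'(s)=E(x',v,s)$. By \eqref{duhamel}, $F(x',v)-F(x,v)=J_1+J_2+J_3$, where
\begin{align*}
J_1&=\int_{\tb}^{\tb'}E'(s)Q^+(x'-sv,v)\dd s,\\
J_2&=E'(\tb')\,(zM_W)(\xb',v)-E'(\tb)\,(zM_W)(\xb,v),\\
J_3&=(E'-E)(\tb)\,(zM_W)(\xb,v)+\int_0^{\tb}\big(E'(s)Q^+(x'-sv,v)-E(s)Q^+(x-sv,v)\big)\dd s .
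\end{align*}
For small $h$, Lemma \ref{lem:tail}(b) and $E'\gtrsim1$ give $J_1\gtrsim he^{-b|v|^2}/\alpha$. The functions $z$ and $T_W$ are Lipschitz and $|\p_sE'|\lesssim\jv$, so \eqref{cold} gives $|J_2|\lesssim he^{-b'|v|^2}/\alpha$. By \eqref{dF}, \eqref{Qbdd} and Lemma \ref{lem:line}(b),
\[
|J_3|\lesssim he^{-c|v|^2}\int_0^{\tb}\big(d(x-sv)^{-1/2}+d(x'-sv)^{-1/2}\big)\dd s\lesssim\frac{h\,\delta^{1/2}}\alpha .
\]
At every point where $F(\cdot,v)$ is differentiable, we conclude that
\[
\alpha|\nabla_xF|\ge c\,e^{-b|v|^2}-Ce^{-b'|v|^2}-C\delta^{1/2}.
\]
Choose $R\ge1$ so that the second term is at most half of the first for $|v|\ge R$. Then choose $\delta$ so that the third term is at most a quarter of the first for $|v|\le R+1$. \qed

\section{Uniform-in-time $W^{1,p}$ estimate and its sharpness}\label{sec:W1p}
For fixed $\o\in\Sp$, write $x=y+\ell\o$ with $y=\xb(x,\o)$, and put $\phi=|n(y)\cdot\o|$. Then
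\begin{equation}\label{chord}
\dd x=\phi\dd\ell\dd S_y,\qquad0<\ell<L(y,\o),\qquad\alpha(x,\rho\o)=\rho\phi .
\end{equation}
Hence $\I_p(\p\O)=\int_{\Sp}\int_\O\alpha^{-p}\dd x\dd\o=\|\nabla_x\tb\|^p_{L^p(\O\times\Sp)}$. For fixed $y$ we have $\dd\o=\dd\phi\dd\psi$, where $\psi$ is the azimuth around $n(y)$. Moreover
\begin{equation}\label{Lbounds}
2\rho_0\phi\le L\le D,\qquad\text{and }L\le2\rho_1\phi\text{ if $\O$ is uniformly convex}.
\end{equation}
So $\I_p(\p\O)<\infty$ for $p<2$, and for $p<3$ in the uniformly convex case. In every domain, $\I_p(O)=\infty$ when $p\ge3$ and $O$ has positive area.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:W1p}}]
(1) If $\I_p(\p\O)<\infty$, then $p<3$. For any $c>0$,
\[
\iint_{\O\times\R^3}\frac{e^{-c|v|^2}}{\alpha^p}\dd x\dd v=\I_p(\p\O)\int_0^\infty\rho^{2-p}e^{-c\rho^2}\dd\rho<\infty .
\]
Now apply Theorem \ref{thm:upper} with an exponent between $\theta$ and $a$.

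(2) Let $T_W(x_0)<T^*$, take $\delta$ and $\mathcal G$ from Theorem \ref{thm:lower}, and put $O_0=\p\O\cap B(x_0,\delta/2)$. By \eqref{chord},
\begin{equation}\label{Glower}
\iint_{\mathcal G}\alpha^{-p}\gtrsim\int_{O_0}\int_{\phi\le\delta}\min\{L,\delta/2\}\,\phi^{1-p}\dd\o\dd S_y .
\end{equation}
Here $\min\{L,\delta/2\}\gtrsim L$, and the range $\phi>\delta$ contributes a finite amount to $\I_p(O_0)$. So $\nabla_xF_s\in L^p$ implies $\I_p(O_0)<\infty$. Cover $O$ by finitely many such sets.

(3) If $T_W$ is not constant, such a point $x_0$ exists, and \eqref{Glower} is infinite for $p\ge3$. In case (3) of Theorem \ref{thm:upper}, we also have $\alpha|\nabla_xF(t)|\ge c/2$ on $\mathcal G$ for large $t$.

(4) By \eqref{chord} and \eqref{Lbounds}, $|\{(x,\o):\alpha(x,\o)<s\}|\lesssim s^3$ for all $s>0$. Theorem \ref{thm:upper} therefore gives
\[
\big|\{|v|^\e|\nabla_xF_s|>\Lambda\}\big|\lesssim\int_0^\infty\rho^2\Big(\frac{\rho^{\e-1}e^{-\theta\rho^2}}{\Lambda}\Big)^3\dd\rho\lesssim\Lambda^{-3}.
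\]
For the reverse inequality, \eqref{chord} and \eqref{Lbounds} show that $|\mathcal G\cap\{\alpha<s\}|\gtrsim s^3$ for small $s$. Apply Theorem \ref{thm:lower} with $s$ a small multiple of $1/\Lambda$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
One direction is Theorem \ref{thm:W1p}(1). Suppose $\I_p(\p\O)=\infty$. By compactness there is $x_0\in\p\O$ such that $\I_p$ is infinite on every neighborhood of $x_0$. Take any $T_W$ that is not maximal at $x_0$. A bounded steady solution exists by Proposition \ref{prop:exist}, and $\nabla_xF_s\notin L^p$ by Theorem \ref{thm:W1p}(2).
\end{proof}

We finish with the two degenerate examples. In the interior of a flat piece, $L$ is locally bounded below, so $\I_2(\p\O)=\infty$.

For a unit cylinder closed by hemispheres, measure $\psi$ from the axis. On the cylindrical part, $L\lesssim\min\{1,\phi/(\phi^2+\sin^2\psi)\}$, and the reverse inequality holds away from its ends. The integral of this expression in $\psi$ is comparable to $\phi^{1/2}$. On the hemispheres, $L=2\phi$ except at points within distance $2\phi$ of the junction, so $\iint L\dd\psi\dd S\lesssim\phi$ there. Thus $\I_p(\p\O)<\infty$ exactly when $p<5/2$.

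\appendix
\section{Steady solutions for an arbitrary wall temperature}
We perturb the classical free molecular solution, whose flux is constant. Steady solutions at large Knudsen number have been constructed before, for instance in \cite{Kuo}. We include a proof that fits our assumptions.

\begin{proposition}\label{prop:exist}
For every Lipschitz $T_W>0$ and every sufficiently small $\e>0$, there is a bounded steady solution whose flux has mean $\e$ over $\p\O$.
\end{proposition}

\begin{proof}
For Borel functions on $\PP$ put $\|f\|=\sup e^{a|v|^2}|f|/(1+|v|^{-1})$. Then
\[
|\nu_f|\lesssim\jv\|f\|,\qquad|Q^+(f,g)|\lesssim\jv e^{-a|v|^2}\|f\|\|g\| .
\]
To see the second bound, use \eqref{carleman} and the identity $|v+p|^2+|v+q|^2=|v|^2+|v+p+q|^2$ for $p\perp q$. After integration in $q$, what remains is
\[
\int|p|^{-1}(1+|v+p|^{-1})\,e^{-a(|p|+v\cdot\hat p)^2}\dd p\lesssim\jv .
\]

Let $f^0(x,v)=M_W(\xb,v)$. For $z\in L^\infty(\p\O)$, \eqref{cov} gives
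\[
Pz(x):=\J[z(\xb)f^0](x)=\frac1\pi\int_{\p\O}\frac{\Gamma(x,y)}{|x-y|^4}z(y)\dd S_y .
\]
The kernel is symmetric and $P1=1$. By \eqref{doeblin}, the kernel of $P^2$ has a positive lower bound. So $P^2$ is a strict contraction in the supremum norm on functions of mean zero, and $1-P$ is invertible on them. Let $\Pi$ denote subtraction of the mean.

Fix $\delta\in(0,1)$ so small that $\nu_f\gtrsim\jv$ on the ball $\|f-f^0\|+\sup|z-1|\le\delta$. On this ball define $E_f(s)=\exp\big(-\e\int_0^s\nu_f(x-\sigma v,v)\dd\sigma\big)$ and
\[
\mathcal N(f,z)=(E_f(\tb)-1)\,z(\xb)f^0+\e\int_0^{\tb}E_f(s)\,Q^+(|f|,|f|)(x-sv,v)\dd s .
\]
We have
\[
\jv\tb\lesssim1+|v|^{-1},\qquad\e\jv\int_0^{\tb}E_f\dd s\lesssim1,\qquad|E_f-E_g|\lesssim\e\jv\tb\|f-g\|\max\{E_f,E_g\}.
\]
Hence $\|\mathcal N\|\lesssim\e$, and $\mathcal N$ has Lipschitz constant $O(\e)$. For small $\e$, the map $(f,z)\mapsto(\tilde f,\tilde z)$ given by
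\[
\tilde z=1+(1-P)^{-1}\Pi\J\mathcal N(f,z),\qquad\tilde f=\tilde z(\xb)f^0+\mathcal N(f,z)
\]
is therefore a contraction of the ball. Its fixed point satisfies
\[
f=E_f(\tb)\,z(\xb)f^0+\e\int_0^{\tb}E_f(s)\,Q^+(|f|,|f|)(x-sv,v)\dd s .
\]
So $0\le f\lesssim e^{-a|v|^2}$, $\ v\cdot\nabla_xf=\e Q(f,f)$, and $f=zM_W$ on $\gamma_-$. Moreover $\J f-z=\J\mathcal N-\Pi\J\mathcal N$ is constant. By Green's formula, its integral over $\p\O$ equals $\e\iint Q(f,f)=0$. Thus $\J f=z$, and $F_s=\e f$ is the required solution.
\end{proof}

\end{document}
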